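\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, array}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
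\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\env}{\mathrm{env}}
\newcommand{\spn}{\mathrm{sp}}
\newcommand{\git}{/\!/}
\newcommand{\Htwo}{H_{\sigma_{2}}}
\newcommand{\Hone}{H_{\sigma_{1,1}}}
\newcommand{\Dunb}{D_{\mathrm{unb}}}
\newcommand{\Ddeg}{D_{\mathrm{deg}}}

\keywords{moduli space, conics, Grassmannian, Mori's program}
\subjclass[2020]{14D22, 14E30, 14M15}

\begin{document}

\title[Birational models of the space of conics]{A short proof of the Chung--Moon theorem on conics in the Grassmannian of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chung and Moon identified the sixteen models in Mori's program for the space of degree two stable maps to a Grassmannian of lines. We give a short proof of their theorem. A general conic has five classical invariants, and each birational model is recognized by checking that some of them define a finite morphism on it.
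\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Conics in the Grassmannian of lines}

Let $V$ be a vector space with $\dim V = n+1 \ge 5$. The space of smooth conics in $\Gr(n-1,V) \cong \Gr(2,V^{*})$ can be compactified by stable maps, by cycles, by subschemes, by quiver representations and by sheaves. Such compactifications occur in the work of Iliev and Manivel on hyperk\"ahler fourfolds \cite{IM11}, and in that of Hosono and Takagi on double symmetroids \cite{HT15}. Mori's program organizes them as the varieties
\[
	\bM(D) := \mathrm{Proj} \bigoplus_{m \ge 0}\rH^{0}(\bM, \cO(mD)),
	\qquad \bM := \overline{\rM}_{0,0}(\Gr(n-1,V),2),
\]
where $D$ runs over the effective divisors on $\bM$. Coskun and Starr found the effective cone \cite{CS06}. Chen and Coskun found its stable base locus decomposition and several of the models \cite{CC10}. The complete list is due to Chung and Moon \cite{CM17}.

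\subsection{Main results}

We give a new proof of the following theorem. The divisors are introduced in Definition \ref{def:divisors}, and the varieties in Sections \ref{sec:models}--\ref{sec:Kirwan}.

\begin{theorem}[{\cite[Theorem 1.1]{CM17}}]\label{thm:main}
Fix a row of the table below. Let $D$ be a combination of the divisors in $I$ with positive coefficients, plus a combination of the divisors in $J$ with nonnegative coefficients. Then $\bM(D)$ is the variety in the last column.
\begin{center}
\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|l|l|l}
 & $I$ & $J$ & $\bM(D)$\\ \hline
(1) & $\Hone, \Htwo, T$ & & $\bM$\\
(2) & $\Hone, \Htwo$ & & the normalized Chow variety $\bC$\\
(3) & $\Hone, \Htwo, P$ & & the Hilbert scheme $\bH$\\
(4) & $T$ & $\Delta$ & the normalized quasimap space $\bU$\\
(5) & $\Htwo$ & $\Ddeg, \Delta$ & the Kronecker moduli space $\bK$\\
(6) & $\Htwo, T$ & $\Delta$ & Kirwan's first blow-up $\bK^{1}$ of $\bK$\\
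(7) & $\Htwo, P$ & $\Ddeg$ & the flip $\widetilde{\bG}$ of $\bG$ over $\overline{\bG}$\\
(8) & $\Dunb, P$ & $\Ddeg$ & $\bG = \Gr(3,\wedge^{2}\cS)$\\
(9) & $\Hone, P, \Dunb$ & & $\bB = \Bl_{O_{\sigma}}\bG$\\
(10) & $\Hone, \Dunb$ & $\Delta$ & the relative Kronecker space $\bK_{\cS}$\\
(11) & $\Hone, T$ & $\Delta$ & the normalized incidence variety $\bR$\\
(12) & $\Hone$ & $\Delta$ & the space $\bL$ of sheaves on quadrics\\
(13) & $P$ & $\Ddeg$ & the normalized space of envelopes $\overline{\bG}$\\
(14) & $\Hone, P$ & & $\widehat{\bG} = \Bl_{O_{\sigma}}\overline{\bG}$\\
(15) & & $\Ddeg, \Delta$ & a point\\
(16) & $\Dunb$ & $\Delta$ or $\Ddeg$ & $\Gr(4,V^{*}) \cong \Gr(n-3,V)$
\end{tabular}
\end{center}
Moreover, $\bK$ is a connected component of the moduli space $\rM_{\PP V}(\mathsf{v})$ of semistable sheaves with Chern character $\mathsf{v} = 2\,\mathrm{ch}(\cO_{\PP^{n-1}})$, and $\bK_{\cS}$ is the relative moduli space $\rM_{\PP\cS}(m^{2}+3m+2)$.
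\end{theorem}

In Item (14) we follow \cite[Lemma 6.9]{CM17}. The introduction of that paper misprints $\overline{\bG}$ as $\bG$.

\subsection{The method and earlier work}

The original proof takes the Mori dream space property, the test curves and the first models from \cite{CC10}, and the flip from \cite{HT15}. Its main step shows that $\bM$ is Kirwan's full partial desingularization of $\bK$. This requires a stratification of the semistable locus, the normal cones of the strata, and elementary modifications of a family of maps. The construction is then repeated over $\Gr(4,V^{*})$.

We use none of these results. Each of the five divisors in the column $I$ comes from an explicit rational map. A normal projective variety birational to $\bM$ is determined once we know that a given product of these maps is finite on it. This can be checked on the variety itself, so no family of stable maps has to be constructed. For $\bK$, for instance, it says that a semistable matrix has nonzero determinant. The theorem then follows because $\bM$, $\bH$ and $\bB$ agree in codimension one. We do not reprove the desingularization theorem, which is not part of Theorem \ref{thm:main}.

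Several ingredients are known. Three of the five maps form a complete quadric; the relation between $\bM$ and complete quadrics is studied by Lozano Huerta \cite{LH15} for $n=3$, and by Casarotti, Corniani and Massarenti \cite{CCM23}, who rely on \cite{CM17}. Computing models on finitely many small modifications is the viewpoint of Hu and Keel \cite{HK00}. The argument for $\bC$ is that of \cite{CC10}. The blow-up in Proposition \ref{prop:small} is described in \cite[Lemma 3.9]{CC10} for $n=3$, and in \cite{CM17} in general. Chung and Moon already use product maps for Items (10) and (11), after constructing the contractions. Our contribution is to apply one finiteness criterion to all the birational models, which makes those constructions unnecessary.

\subsection{Structure of the paper}

Section \ref{sec:divisors} introduces the five maps and the criterion. Sections \ref{sec:models}--\ref{sec:Kirwan} check it for each variety, and Section \ref{sec:Mori} deduces the theorem. Section \ref{sec:application} shows that the table covers every effective divisor.

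\subsection{Notation and quoted results}

The ground field is $\CC$, divisors have rational coefficients, and projective spaces parametrize subspaces. Put $W = V^{*}$ and $\Gamma = \SL_{2}\times\SL_{2}$. We identify $\Gr(n-1,V)$ with the variety $Y = \Gr(2,W) \subset \PP(\wedge^{2}W)$ of lines in $\PP W$. A subspace $U \subset V$ cuts out a linear space $U^{\perp} \subset \PP W$. The tautological subbundle on $\Gr(4,W)$ is $\cS$, and $\bH := \mathrm{Hilb}^{2m+1}(Y)$ is the Hilbert scheme of conics.

Besides textbook material, we use Kirwan's general construction as recalled in Section \ref{sec:Kirwan}, and the following facts.
\begin{itemize}
\item $\bM$ is an irreducible, normal, $\QQ$-factorial projective variety of dimension $4n-3$ \cite{FP97, KP01}, and $\bH$ is smooth \cite[Proposition 3.6]{CHK12}.
\item An equidimensional family of effective cycles over a normal variety defines a morphism to the Chow variety \cite[Section I.3]{Kol96}.
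\item $\rM_{\PP^{3}}(m^{2}+3m+2)$ is irreducible \cite[Proposition 3.6]{LP93}.
\end{itemize}

\section{Divisors and their maps}\label{sec:divisors}

\subsection{Five maps}

A line in $Y$ is a \emph{pencil} $(p,\Lambda)$, the set of lines through a point $p$ in a plane $\Lambda \subset \PP W$. A plane in $Y$ is either a \emph{$\sigma$-plane}, the set of lines through a point in a $\PP^{3}$, or a \emph{$\rho$-plane}, the set of lines in a plane.

A conic $C \subset Y$ spans a plane $\PP\Pi$, and we write $\env(C) = \Pi \in \Gr(3,\wedge^{2}W)$. If this plane lies in $Y$, we call $C$ a $\sigma$-conic or a $\rho$-conic accordingly. Otherwise $C = \PP\Pi\cap Y$, because $Y$ is cut out by quadrics.

\begin{lemma}\label{lem:span}
Every conic $C \subset Y$ lies in $\Gr(2,S)$ for some $S \in \Gr(4,W)$. Unless $C$ is a $\rho$-conic, $S$ is unique, and we denote it by $\spn(C)$.
\end{lemma}

\begin{proof}
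The dual tautological bundle on $C$ is globally generated, of rank two and degree two. As $\rH^{1}(\cO_{C}) = 0$, it has $h^{1} = 0$ and $h^{0} = 4$. So the lines of $C$ span at most a $\PP^{3}$. If $S \ne S'$ both work, then $C$ lies in $\Gr(2,S\cap S')$, which must be a $\rho$-plane.
\end{proof}

Let $\bM^{\circ}$ be the space of reduced conics which are not $\rho$-conics. It is open in both $\bM$ and $\bH$, and $\env$ and $\spn$ are morphisms on it.

\begin{definition}\label{def:divisors}
In terms of lines in $\PP W$, the divisors of \cite{CM17} are as follows.
\begin{enumerate}
\item $\Delta$ consists of the maps with reducible domain, and $\Ddeg$ of the maps whose lines have a common point. On $\bM^{\circ}$, the latter is the locus of $\sigma$-conics.
\item $P$ and $\Dunb$ are the closures of the pull-backs of Schubert divisors by $\env$ and $\spn$.
\item Fix $U \in \Gr(i,V)$. For $i=1$, the maps having a line inside $U^{\perp}$ form $\Htwo$. For $i=2$, the maps tangent to the Schubert divisor of lines meeting $U^{\perp}$ form $T$. For $i=3$, the maps having a line which meets $U^{\perp}$ form $\Hone$.
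\end{enumerate}
\end{definition}

Tangency means that the preimage of the Schubert divisor is not a pair of distinct points. Letting $U$ vary in (3) gives a divisor in $\bM\times\Gr(i,V)$. By Kleiman's transversality theorem it contains no fiber over $\bM$. So it defines a morphism $q_{i}$ from $\bM$ to a complete linear system on $\Gr(i,V)$. The hyperplane of members through $U$ pulls back to the divisor in (3). Thus each of five divisors is the pull-back of an ample class by a map:
\[
\begin{array}{c|ccccc}
\text{divisor} & \Htwo & T & \Hone & P & \Dunb\\ \hline
\text{map} & q_{1} & q_{2} & q_{3} & \env & \spn
\end{array}
\]
For a set $I$ of these divisors, let $\phi_{I}$ be the product of the corresponding maps.

\subsection{Their values}

A general conic is a ruling of a smooth quadric surface in $\PP W$. It is given by a $2\times2$ matrix $A$ with linearly independent entries in $W$: the line with parameter $x \in \PP^{1}$ is spanned by the two entries of $Ax$. This line lies in $v^{\perp}$ if and only if $A(v)x = 0$. It meets $\langle u,v\rangle^{\perp}$ if and only if $\det(A(u)x, A(v)x) = 0$. The last expression is a binary quadratic form in $x$, with the same discriminant as $\det(\lambda A(u)+\mu A(v))$. Indeed, it suffices to check this when $A(u) = \mathrm{Id}$, and then both discriminants are $(\mathrm{tr}\,A(v))^{2}-4\det A(v)$. Hence
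\begin{equation}\label{eqn:q}
	q_{1} = \det A, \qquad q_{2}(U) = \mathrm{disc}\big((\det A)|_{U}\big),
\end{equation}
while $q_{3}$ is the Chow form of the quadric surface.

In particular each $q_{i}$ has degree two, so its value at any stable map is determined by its zero set. Regard points $p$ and lines $\ell$ of $\PP W$ as linear forms on $V$ and $\wedge^{2}V$, and regard $q_{3}$ as a two-dimensional cycle in $\PP W$. The definitions give the following values.
\begin{enumerate}
\item[(a)] For two pencils $(p_{1},\Lambda_{1})$ and $(p_{2},\Lambda_{2})$ glued at $\ell$, we have $q_{1} = p_{1}p_{2}$, $q_{2} = \ell^{2}$ and $q_{3} = \Lambda_{1}+\Lambda_{2}$.
\item[(b)] For a $\sigma$-conic with vertex $p$, we have $q_{1} = p^{2}$, and $q_{3}$ is the cone swept out by its lines.
\item[(c)] For a $\rho$-conic of lines in $\Lambda$, we have $q_{3} = 2\Lambda$.
\item[(d)] For a double cover of a pencil with branch divisor $\ell_{1}+\ell_{2}$, we have $q_{2} = \ell_{1}\ell_{2}$.
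\end{enumerate}

\begin{lemma}\label{lem:contract}
On $\bM^{\circ}$, the map $\phi_{I}$ contracts $\Delta$ if $I \subset \{\Htwo,T\}$ or $I \subset \{\Hone,T,\Dunb\}$. It contracts $\Ddeg$ if $I \subset \{\Htwo,P,\Dunb\}$.
\end{lemma}

\begin{proof}
In (a), turning $\Lambda_{1}$ about $\ell$ does not change $q_{1}$ or $q_{2}$. Moving $p_{1}$ along $\ell$ does not change $q_{2}$, $q_{3}$ or $\spn$. In (b), moving the conic within its $\sigma$-plane does not change $q_{1}$, $\env$ or $\spn$.
\end{proof}

\subsection{The criterion}

A \emph{model} is a normal projective variety with a given birational map to $\bM$.

\begin{definition}
A model $X$ \emph{realizes} $I$ if $\phi_{I}$ extends to a finite morphism on $X$.
\end{definition}

Such an $X$ is the normalization of the closure of the image of $\phi_{I}$ in the function field of $\bM$. Therefore any model $N$ on which $\phi_{I}$ is regular has a birational morphism to $X$. We will use two standard ways to check finiteness.

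\begin{lemma}\label{lem:finite}
\begin{enumerate}
\item Suppose that $\phi_{I}$ is regular on a model $N$. If a birational morphism of models $N \to X$ contracts the same curves as $\phi_{I}$, then $X$ realizes $I$.
\item Let $Z\git G$ be a projective GIT quotient with linearization $L$. Take linear systems of invariant sections of $L_{1},\dots,L_{k}$, none of which has a semistable base point. If $L$ is a positive combination of the $L_{i}$, then the product of the associated maps is a finite morphism on $Z\git G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\phi_{I}$ is constant on the connected fibers of $N \to X$. So it descends to $X$, where it contracts no curve. In (2), the maps descend to the quotient. A positive combination of their hyperplane classes is its polarization, so their product contracts no curve.
\end{proof}

\section{Some birational models}\label{sec:models}

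\subsection{Two small modifications}

The Grassmannian bundle $\bG := \Gr(3,\wedge^{2}\cS)$ parametrizes pairs $(S,\Pi)$ with $\Pi \subset \wedge^{2}S$. The $\sigma$-planes and the $\rho$-planes form the two disjoint components $O_{\sigma}$ and $O_{\rho}$ of $\mathrm{OG}(3,\wedge^{2}\cS) \subset \bG$. The first is denoted by $\mathrm{OG}(3,\wedge^{2}\cS)_{\sigma_{(2)^{*}}}$ in \cite{CM17}. Put $\bB := \Bl_{O_{\sigma}}\bG$.

\begin{proposition}\label{prop:small}
Each of $\bM$, $\bH$ and $\bB$ is a model which contains $\bM^{\circ}$ as an open set with complement of codimension at least two.
\end{proposition}

\begin{proof}
The Pl\"ucker form $\kappa(\omega) = \omega\wedge\omega$ restricts to a section of $\Sym^{2}\Pi^{*}\otimes\det\cS$ on $\bG$, which vanishes exactly on $O_{\sigma}\sqcup O_{\rho}$. At a zero, $\kappa$ identifies $\wedge^{2}S/\Pi$ with $\Pi^{*}$, and the derivative along the fiber is the symmetrization $\Pi^{*}\otimes\Pi^{*} \to \Sym^{2}\Pi^{*}$. So the section is transversal. The blow-up $\widetilde{\bH}$ of $\bG$ along $O_{\sigma}\sqcup O_{\rho}$ is therefore the variety of triples $(S,\Pi,[f])$ with $[f] \in \PP(\Sym^{2}\Pi^{*})$ and $\kappa|_{\Pi} \in \CC f$. Equivalently, it is the variety of pairs $(S,C)$ with $C$ a conic in $\Gr(2,S)$. We obtain morphisms
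\begin{equation}\label{eqn:roof}
	\bB \longleftarrow \widetilde{\bH} \longrightarrow \bH.
\end{equation}
By Lemma \ref{lem:span}, the second is surjective, and is bijective away from the $\rho$-conics. Hence $\bH$ is irreducible, and by Zariski's main theorem
\[
	\bH\setminus\{\rho\text{-conics}\} \cong \bB\setminus O_{\rho}.
\]

It remains to count parameters. The locus $O_{\rho}$ has codimension six. The $\rho$-conics have dimension $3(n-2)+5$, so their codimension is $n-2 \ge 2$. The double covers of pencils have dimension $(3n-4)+2$, so their codimension is $n-1$. A nonreduced conic in $\Gr(2,S)$ is given by a pencil and a plane which contains it and is $\kappa$-orthogonal to it. This gives $5+1$ parameters out of $9$, so the nonreduced conics have codimension at least three in $\bH$.
\end{proof}

\subsection{Models from moduli of curves}

Let $\bC$ be the normalization of the main component of the Chow variety of conics in $Y$. A parametrized conic is a binary form $w = ax_{1}^{2}+bx_{1}x_{2}+cx_{2}^{2}$ with $a,b,c \in \wedge^{2}W$. Let $\bU$ be the normalization of the closure of the locus of smooth conics of $Y$ in $\PP(\wedge^{2}W\otimes\mathfrak{sl}_{2})\git\SL_{2}$, where $\mathfrak{sl}_{2} = \Sym^{2}\CC^{2}$. For a smooth conic $a,b,c$ are independent, so $w$ is stable. Thus $\bU$ is a model.

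\begin{proposition}\label{prop:curves}
The models $\bM$, $\bC$, $\bH$ and $\bU$ realize the sets $I$ in Items (1), (2), (3) and (4).
\end{proposition}

\begin{proof}
\textsf{Item (2).} The Chow polarization pulls back to the divisor of maps meeting a linear section of $Y$ of codimension two. Since $\sigma_{1}^{2} = \sigma_{2}+\sigma_{1,1}$, this divisor is $\Htwo+\Hone$. So $\bM \to \bC$ and $(q_{1},q_{3})$ contract the same curves.

\textsf{Item (1).} A nontrivial fiber of $\bM \to \bC$ consists of the double covers of a pencil. By (d), $q_{2}$ separates them.

\textsf{Item (3).} A conic is determined by its cycle and its plane, so the morphism $\bH \to \bC\times\Gr(3,\wedge^{2}W)$ is injective.

\textsf{Item (4).} We have $q_{2} = b^{2}-4ac$ in the homogeneous coordinate ring of $\Gr(2,V)$. This ring is factorial, so $b^{2} = 4ac$ forces $a,b,c$ to be multiples of one vector. Then $w$ is that vector times the square of a linear form, and is unstable. Now apply Lemma \ref{lem:finite}(2).
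\end{proof}

\subsection{Models from the Grassmannian bundle}

Let $\overline{\bG}$ be the normalization of $\env(\bH)$. By \eqref{eqn:roof}, forgetting $S$ maps $\bG$ onto $\env(\bH)$. As in Lemma \ref{lem:span}, $\Pi$ determines $S$ unless it is a $\rho$-plane. So we get a small birational morphism $\bG \to \overline{\bG}$, which is an open embedding on $\bG\setminus O_{\rho}$. In particular $O_{\sigma}$ embeds in $\overline{\bG}$, and we put $\widehat{\bG} := \Bl_{O_{\sigma}}\overline{\bG}$.

On $\bG$, the divisor $\Dunb$ is ample over $\overline{\bG}$. The \emph{flip} $\widetilde{\bG}$ is the model with a small morphism to $\overline{\bG}$ for which $-\Dunb$ is $\QQ$-Cartier and relatively ample. These conditions determine it. It was first constructed in \cite{HT15}, and its existence also follows from the proof below.

\begin{lemma}\label{lem:relation}
We have $\Htwo = P-\Dunb$.
\end{lemma}

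\begin{proof}
For a conic in $\bM^{\circ}$, choose bases $\omega_{1},\omega_{2},\omega_{3}$ of $\Pi$ and $\Omega$ of $\det S$. For $0 \ne v \in S^{*}$, the contraction $\iota_{v}$ maps $\wedge^{2}S$ onto $\ker v$, with kernel $\wedge^{2}\ker v$. Thus
\[
	\iota_{v}\omega_{1}\wedge\iota_{v}\omega_{2}\wedge\iota_{v}\omega_{3} = q(v)\,\iota_{v}\Omega.
\]
The function $q$ is regular on $S^{*}\setminus\{0\}$ and homogeneous of degree two, so it is a quadratic form. It vanishes at $v$ exactly when some point of $\PP\Pi\cap Y$ represents a line in $v^{\perp}$. Therefore $q \ne 0$ and $[q] = q_{1}$. This identifies $q_{1}^{*}\cO(-1)$ with $\det\Pi\otimes\det\cS^{*}$.
\end{proof}

\begin{proposition}\label{prop:bundle}
The models $\widetilde{\bG}$, $\bG$, $\bB$, $\overline{\bG}$ and $\widehat{\bG}$ realize the sets $I$ in Items (7), (8), (9), (13) and (14).
\end{proposition}

\begin{proof}
Items (8) and (13) hold by definition.

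\textsf{Item (9).} The map $q_{3}$ is regular on $\bH$, hence on $\widetilde{\bH}$. By (c), it is constant on the fibers of $\widetilde{\bH} \to \bB$, so it descends to $\bB$. A nontrivial fiber of $\bB \to \bG$ consists of the conics in a $\sigma$-plane. By (b), $q_{3}$ separates them.

\textsf{Item (14).} The natural morphism $\bB \to \widehat{\bG}$ contracts exactly the curves in $O_{\rho}$ along which $\Pi$ is constant. By (c), $(q_{3},\env)$ contracts these curves. Conversely, $S$ must vary along any curve contracted by $(q_{3},\env)$, by Item (9). So the constant plane $\Pi$ is a $\rho$-plane. Now apply Lemma \ref{lem:finite}(1).

\textsf{Item (7).} Let $\bH \to X$ be the Stein factorization of $(q_{1},\env)$. Then $X$ realizes $\{\Htwo,P\}$, and $\bH \to \overline{\bG}$ factors through $X$. The exceptional locus of $\bH \to \overline{\bG}$ consists of the $\rho$-conics and the $\sigma$-conics. The former have codimension at least two, and the latter are contracted in $X$ by Lemma \ref{lem:contract}. So $X \to \overline{\bG}$ is small. By Lemma \ref{lem:relation}, $-\Dunb = (\Htwo+P)-2P$ is $\QQ$-Cartier on $X$ and ample over $\overline{\bG}$. Hence $X = \widetilde{\bG}$.
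\end{proof}

\section{Kronecker modules}\label{sec:Kronecker}

\subsection{The determinant}

Let $\bX := \PP(W\otimes\mathfrak{gl}_{2})$ be the space of $2\times2$ matrices of linear forms on $V$, on which $\Gamma$ acts by row and column operations. Put
\[
	\bK := \bX\git\Gamma, \qquad \bK_{\cS} := \PP(\cS^{*}\otimes\mathfrak{gl}_{2})\git\Gamma.
\]

\begin{lemma}\label{lem:matrix}
Let $A$ be a $2\times2$ matrix of linear forms. If $\det A = 0$, then $A$ is equivalent to a matrix with a zero row or column. If $\det A$ is a product $gh$ of nonzero linear forms, then $A$ is equivalent to a triangular matrix.
\end{lemma}

\begin{proof}
The singular scalar matrices form a smooth quadric surface, and a linear space on it lies in a line of one of the rulings. So, in suitable bases, a linear space of singular matrices has a common zero row or column. Apply this to all the $A(v)$ in the first case. In the second case, apply it to those with $g(v) = 0$. Then a row or column of $A$ is $g$ times a constant vector, and one more operation produces a zero entry.
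\end{proof}

A matrix with a zero row or column is unstable, so $\bX^{ss} = \{\det A \ne 0\}$. By the Hilbert--Mumford criterion, a matrix which is not stable is equivalent to one with a zero entry. So matrices with independent entries are stable.

\begin{proposition}\label{prop:Kronecker}
The varieties $\bK$ and $\bK_{\cS}$ are models, and they realize the sets $I$ in Items (5) and (10).
\end{proposition}

\begin{proof}
An orbit of matrices with independent entries in $W$ is the same as a smooth quadric surface in $\PP W$ with a chosen ruling. So $\bK$ is a model. By \eqref{eqn:q} and Lemma \ref{lem:finite}(2), $q_{1} = \det$ is a finite morphism on it.

Likewise, an orbit of matrices with independent entries in $S^{*}$ is a smooth quadric surface $\{\det A = 0\} \subset \PP S$ with a chosen ruling. So $\bK_{\cS}$ is a model, and $\det\colon \bK_{\cS} \to \PP(\Sym^{2}\cS^{*})$ is finite. The target is the space of pairs $(S,Q)$ with $Q \subset \PP S$ a quadric, on which $(\spn,q_{3})$ is an injective morphism.
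\end{proof}

\subsection{Kronecker modules as semistable sheaves}

The next statement is \cite[Proposition 4.6]{CM17}, and goes back to \cite{LP93} for $\PP^{3}$. We prove it by recovering the matrix from the sheaf.

\begin{proposition}\label{prop:sheaves}
For any $V$ with $\dim V \ge 4$, the quotient $\bK$ is a connected component of $\rM_{\PP V}(\mathsf{v})$. Also $\bK_{\cS} \cong \rM_{\PP\cS}(m^{2}+3m+2)$.
\end{proposition}

\begin{proof}
For $A \in \bX^{ss}$, the map $A\colon \cO(-1)^{\oplus2} \to \cO^{\oplus2}$ on $\PP V$ is injective. So its cokernel $F_{A}$ is pure of class $\mathsf{v}$, and varies flatly with $A$. If $\det A$ is irreducible, then $F_{A}$ has rank one on an integral quadric and is stable. Otherwise, by Lemma \ref{lem:matrix}, it is an extension of the structure sheaves of two hyperplanes and is semistable. Conversely, every such extension is some $F_{A}$, by the horseshoe lemma. We get a morphism $j\colon \bK \to \rM_{\PP V}(\mathsf{v})$ with closed connected image, and the semistable sheaves with class in $j(\bK)$ are exactly the $F_{A}$.

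Let $\cF$ be a flat family of sheaves with one fiber $F_{A}$. This fiber has no higher cohomology and is generated by its two sections. By base change, near that point of the base the direct image of $\cF$ is free of rank two and generates $\cF$. The kernel $\cN$ of $\cO^{\oplus2} \to \cF$ is flat, with special fiber $\cO(-1)^{\oplus2}$. The same argument for $\cN(1)$ gives $\cN \cong \cO(-1)^{\oplus2}$ nearby. So $\cF$ is locally the cokernel of a family of matrices, unique up to the choice of two bases.

Apply this to the universal family on the open subset of the Quot scheme whose good quotient is $\rM_{\PP V}(\mathsf{v})$. The preimage of $j(\bK)$ is open, so $j(\bK)$ is a connected component. The matrices define an invariant morphism from this preimage to $\bK$, which descends to an inverse of $j$.

If $\dim V = 4$, then $\rM_{\PP V}(\mathsf{v}) = \rM_{\PP^{3}}(m^{2}+3m+2)$ is irreducible. So $j$ is a $\mathrm{GL}(V)$-equivariant isomorphism, and applying it to the fibers of $\cS$ gives the last assertion.
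\end{proof}

Pushing sheaves forward from $\PP S$ to $\PP W$ gives a morphism
\[
	\bK_{\cS} \to \rM_{\PP W}(m^{2}+3m+2).
\]
Its image is the closure of the locus of sheaves supported on smooth quadric surfaces. Let $\bL$ be the normalization of this image. A smooth quadric determines $S$, so $\bK_{\cS} \to \bL$ is birational and $\bL$ is a model. Let $\bR$ be the normalization of the incidence variety, that is, of the closure of the image of $\bM \dashrightarrow \rM_{\PP W}(m^{2}+3m+2)\times\bU$.

\begin{proposition}\label{prop:LR}
The models $\bR$ and $\bL$ realize the sets $I$ in Items (11) and (12).
\end{proposition}

\begin{proof}
Consider an irreducible curve in $\bK_{\cS}$. If it is contracted in $\bL$, then the support of the sheaf is constant along it, and so is $q_{3}$. Conversely, suppose that $q_{3}$ is constant. Then $S$ varies, by Proposition \ref{prop:Kronecker}, so the quadric lies in two different $\PP^{3}$'s and is a double plane $2\Lambda$. By Lemma \ref{lem:matrix}, all the sheaves are S-equivalent to $\cO_{\Lambda}^{\oplus2}$, and the curve is contracted in $\bL$. Lemma \ref{lem:finite}(1) gives Item (12). Item (11) follows because $\bR$ is finite over $\bL\times\bU$.
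\end{proof}

\section{The first step of the partial desingularization}\label{sec:Kirwan}

Let $\bY_{0} \subset \bX^{ss}$ be the locus of matrices equivalent to $g\cdot\mathrm{Id}$ for some $g \in W$. It is the semistable part of the Segre variety $\PP W\times\PP(\mathfrak{gl}_{2})$, so it is smooth and closed. Let $\bZ \subset \bX^{ss}$ be the set of points whose orbit closure meets $\bY_{0}$. On $\Bl_{\bY_{0}}\bX^{ss}$, let $E$ be the exceptional divisor and $L$ the pull-back of $\cO(1)$.

We recall Kirwan's construction (\cite{Kir85}; see also \cite{Rei89}). For small $\epsilon > 0$, the semistable locus $\bX^{1}$ of the blow-up with respect to $L-\epsilon E$ is the complement of the strict transform of $\bZ$. The quotient $\bK^{1} := \bX^{1}\git\Gamma$ is a normal projective variety, polarized by $L-\epsilon E$ and birational to $\bK$.

\begin{proposition}\label{prop:Kirwan}
The model $\bK^{1}$ realizes the set $\{\Htwo,T\}$ in Item (6).
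\end{proposition}

\begin{proof}
By \eqref{eqn:q}, $q_{1}$ is given by invariant quadrics in $A$ with no common zero on $\bX^{ss}$, and $q_{2}$ is given by the invariant quartics $\mathrm{disc}((\det A)|_{U})$. If these quartics all vanish at $A \in \bX^{ss}$, then $\det A$ is a square $g^{2}$. By Lemma \ref{lem:matrix}, $A$ is then equivalent to a triangular matrix whose diagonal entries are multiples of $g$. It degenerates to its diagonal, so $A \in \bZ$.

Now we examine the quartics along $\bY_{0}$. Write $W = \CC g\oplus W'$. The normal space to $\bY_{0}$ at $g\cdot\mathrm{Id}$ consists of the traceless matrices $A'$ with entries in $W'$, and
\begin{equation}\label{eqn:expansion}
	\det(g\cdot\mathrm{Id}+tA') = g^{2}+t^{2}\det A'.
\end{equation}
So the quartics vanish to order at least two along $\bY_{0}$, and they define sections of $4L-2E$. Their values at $[A'] \in E$ are the coefficients of $t^{2}$.

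Choose $u \in V$ which annihilates $W'$ and has $g(u) = 1$. For $v \in \ker g$, the discriminant of \eqref{eqn:expansion} on $\langle u,v\rangle$ is $-4t^{2}\det A'(v)$. Hence $\det A' = 0$ if $[A']$ is a base point. By \eqref{eqn:expansion}, the line $g\cdot\mathrm{Id}+tA'$ then lies in $\bZ$, so $[A']$ lies on the strict transform of $\bZ$.

Thus $q_{1}$ and $q_{2}$ are given by invariant sections of $2L$ and $4L-2E$ without base points on $\bX^{1}$. Since
\[
	L-\epsilon E = \tfrac{1-2\epsilon}{2}\,(2L)+\tfrac{\epsilon}{2}\,(4L-2E),
\]
Lemma \ref{lem:finite}(2) applies.
\end{proof}

\section{Mori's program}\label{sec:Mori}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions about sheaves are Proposition \ref{prop:sheaves}. By Proposition \ref{prop:small}, we may compute the section ring of $D$ on any $N \in \{\bM,\bH,\bB\}$. Recall that if $\pi\colon N \to X$ is a birational morphism of models, $D'$ is $\QQ$-Cartier on $X$, and $F$ is effective and $\pi$-exceptional, then
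\begin{equation}\label{eqn:sections}
	\rH^{0}(N, m(\pi^{*}D'+F)) = \rH^{0}(X, mD')
\end{equation}
for sufficiently divisible $m$, because $X$ is normal.

\textsf{Items (1)--(14).} Let $X$ be the variety in the last column. It realizes $I$, by Propositions \ref{prop:curves}, \ref{prop:bundle}, \ref{prop:Kronecker}, \ref{prop:LR} and \ref{prop:Kirwan}. The set $I$ is contained in one of the triples of Items (1), (3) and (9). So $\phi_{I}$ is regular on some $N \in \{\bM,\bH,\bB\}$, and we have a birational morphism $\pi\colon N \to X$. Since $\phi_{I}$ is finite on $X$, a positive combination of the divisors in $I$ is $\pi^{*}D'$ for an ample $D'$. The divisors in $J$ are $\pi$-exceptional by Lemma \ref{lem:contract}. Hence $\bM(D) \cong X$ by \eqref{eqn:sections}.

\textsf{Item (15).} Apply \eqref{eqn:sections} with $D' = 0$ to the morphism $\bM \to \bK$ of Item (5), which contracts $\Delta$ and $\Ddeg$.

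\textsf{Item (16).} Apply \eqref{eqn:sections} to the morphism $\bB \to \bK_{\cS}$ of Item (10), which contracts $\Delta$, or to $\bB \to \bG$, which contracts $\Ddeg$. Both targets are bundles over $\Gr(4,W)$ with connected projective fibers, and $\Dunb$ is the pull-back of $\cO(1)$. So $\bM(D) \cong \Gr(4,W)$.
\end{proof}

\section{Application}\label{sec:application}

The proof did not use the effective cone of $\bM$, which was computed in \cite{CS06}. We now recover it, and so see that the list is complete.

\begin{corollary}
The effective cone of $\bM$ is spanned by $\Dunb$, $\Ddeg$ and $\Delta$. Every effective divisor class belongs to a row of Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:small}, the class group of $\bM$ is $\mathrm{Pic}(\bB)$, which has the basis $P, \Dunb, \Ddeg$. Put $\Theta = \Dunb+\Ddeg$. On $\bM^{\circ}$, the section $\kappa|_{\Pi}$ vanishes simply along $\Ddeg$. So the equation $f$ of the conic is a nowhere zero section of $\Sym^{2}\Pi^{*}\otimes\cO(-\Theta)$. Under $\Pi^{*} \cong \wedge^{2}\Pi\otimes\cO(P)$ it becomes the Chow form of the conic. Its adjugate gives $q_{2}$, and its determinant cuts out $\Delta$. Hence
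\[
	\Htwo+\Hone = 2P-\Theta, \qquad T = 2P-2\Theta, \qquad \Delta = 2P-3\Theta.
\]
Together with Lemma \ref{lem:relation}, this gives the following coordinates in the basis $(\Dunb,\Ddeg,\Delta)$:
\[
	T = (1,1,1), \quad 2P = (3,3,1), \quad 2\Htwo = (1,3,1), \quad 2\Hone = (3,1,1).
\]

Consider a triangular cross-section of the positive octant. The point $T$ is interior, $\Hone$ lies between $T$ and $\Dunb$, and $\Htwo$ lies between $T$ and $\Ddeg$. The diagonals of the quadrilateral $\Dunb, \Ddeg, \Htwo, \Hone$ meet at $P$. Thus the triangles of Items (1), (3) and (5)--(11) tile the cross-section, and all their edges and vertices occur in the table.

By Items (15) and (16), no class on the boundary of the octant is big. If an effective class lay outside the octant, the segment joining it to an ample class from Item (1) would cross the boundary at a big class. So the octant is the effective cone.
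\end{proof}

\begin{thebibliography}{CCM23}

\bibitem[CC10]{CC10}
D. Chen and I. Coskun, \emph{Stable base locus decompositions of Kontsevich moduli spaces}, Michigan Math. J. 59 (2010); arXiv:0902.1785.

\bibitem[CCM23]{CCM23}
A. Casarotti, E. Corniani and A. Massarenti, \emph{Complete singular collineations and quadrics}, Int. Math. Res. Not. (2023); arXiv:2111.02940.

\bibitem[CHK12]{CHK12}
K. Chung, J. Hong and Y.-H. Kiem, \emph{Compactified moduli spaces of rational curves in projective homogeneous varieties}, J. Math. Soc. Japan 64 (2012).

\bibitem[CM17]{CM17}
K. Chung and H.-B. Moon, \emph{Mori's program for the moduli space of conics in Grassmannian}, Taiwanese J. Math. 21 (2017); arXiv:1608.00181. References are to the arXiv version.

\bibitem[CS06]{CS06}
I. Coskun and J. Starr, \emph{Divisors on the space of maps to Grassmannians}, Int. Math. Res. Not. (2006).

\bibitem[FP97]{FP97}
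W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, in Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997.

\bibitem[HK00]{HK00}
Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000).

\bibitem[HT15]{HT15}
S. Hosono and H. Takagi, \emph{Geometry of symmetric determinantal loci}, arXiv:1508.01995.

\bibitem[IM11]{IM11}
A. Iliev and L. Manivel, \emph{Fano manifolds of degree ten and EPW sextics}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).

\bibitem[Kir85]{Kir85}
F. Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. 122 (1985).

\bibitem[Kol96]{Kol96}
J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem[KP01]{KP01}
B. Kim and R. Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, in Symplectic Geometry and Mirror Symmetry (Seoul, 2000), World Scientific, 2001.

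\bibitem[LH15]{LH15}
C. Lozano Huerta, \emph{Birational geometry of the space of complete quadrics}, Int. Math. Res. Not. (2015); arXiv:1401.8050.

\bibitem[LP93]{LP93}
J. Le Potier, \emph{Faisceaux semi-stables de dimension 1 sur le plan projectif}, Rev. Roumaine Math. Pures Appl. 38 (1993).

\bibitem[Rei89]{Rei89}
Z. Reichstein, \emph{Stability and equivariant maps}, Invent. Math. 96 (1989).

\end{thebibliography}

\end{document}
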